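# Positive speed, a quenched invariance principle and return probabilities on supercritical causal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budzinski proved that simple random walk on the causal map of a supercritical Galton–Watson tree has positive speed if the tree has no leaves. He conjectured that leaves can be allowed, and that the $\lambda$-biased walk has positive speed for every $\lambda$ below the mean offspring number. We prove these conjectures for every supercritical offspring law, including laws with infinite mean. In the same generality we prove a quenched functional central limit theorem. We also show that the annealed and quenched return-probability exponents $1/3$ and $1/2$ proposed in his paper are sharp.

## 1. Introduction

### The model

Let $T$ be a Galton–Watson plane tree with root $\rho$ and offspring law $\mu$ of mean $m\in(1,\infty]$. Write $|x|$ for the height of a vertex, $\nu(x)$ for its number of children, and $T_x$ for its tree of descendants. Level $h$ is denoted by $\mathbb L_h$. It is ordered from left to right and has size $Z_h$. Let $S$ be the event that $T$ is infinite, and let $q<1$ be the extinction probability.

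The *causal map* $\mathcal C$ is obtained by joining every vertex $x\neq\rho$ to its cyclic successor in its level. We call the edge from the last vertex of a level to the first a *seam edge*. Loops count twice, so $\deg x=\nu(x)+3$ for $x\ne\rho$, as in [B]. The graph distance from $\rho$ to $x$ is $|x|$.

For $\lambda>0$, the *$\lambda$-biased walk* $X$ of [B, Section 5] starts at $\rho$. From $x\ne\rho$ it moves to each child with probability $1/(\nu(x)+3\lambda)$. It moves to the parent, to the left, or to the right with probability $\lambda/(\nu(x)+3\lambda)$ each. From $\rho$ it moves to a uniform child, or stays put if there is none. The case $\lambda=1$ is simple random walk.

Let $P^T$ be the law of $X$ given $T$. Let $\mathbb P$ be the joint law of the unconditioned tree and the walk, and put $\mathbb P^*=\mathbb P(\cdot\mid S)$.

### Previous results

To my knowledge, the best results on the speed and return probability on $\mathcal C$ are those of Budzinski [B]. His Theorem 3 states that if $\lambda=1$ and $\mu(0)=0$, then $|X_n|/n$ converges almost surely to a positive constant. In Section 5 he observes that the walk is recurrent for $\lambda>m$, and that positive speed is easy when $\lambda<1$ and $\mu(0)=0$. He conjectures positive speed in three further cases:

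- $\lambda=1$, with leaves;
- $1<\lambda<m$, with or without leaves;
- every $\lambda<1$, with leaves.

For $\lambda=1$ and $\mu(0)=0$, he remarks that his method could give superpolynomial decay of the return probability. When also $\mu(1)>0$, he describes traps giving lower bounds of order $e^{-n^{1/3}}$ (annealed) and $e^{-n^{1/2}}$ (quenched). He leaves their sharpness open.

More is known on the tree $T$ itself. There, leaves cause zero speed for small $\lambda$ [LPP]. Under moment assumptions, quenched central limit theorems hold without leaves [PZ], and with leaves for a restricted range of biases [Bo]. The annealed return exponent $1/3$ is due to Piau [Pi] without leaves, and to Heydenreich, Müller and Terveer [HMT] for all laws of finite mean.

### New results

**Theorem 1.** *Let $\mu$ be any offspring law with mean $m\in(1,\infty]$, and let $0<\lambda<m$. There are deterministic constants $v>0$ and $\Sigma>0$ such that the following hold for $\mathbb P^*$-almost every $T$.*

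1. *$|X_n|/n\to v$, $P^T$-almost surely.*
2. *Let $\Psi$ be the linear interpolation of $n\mapsto|X_n|-vn$. Under $P^T$, the process $W_n(t)=\Psi(nt)/\sqrt n$ converges in law in $C[0,1]$ to $\Sigma$ times a standard Brownian motion.*

The range of $\lambda$ is optimal, since the walk is recurrent for $\lambda\ge m$ (Section 2).

**Theorem 2.** *Let $m\in(1,\infty]$ and $\lambda=1$, and put $p_n=P^T(X_n=\rho)$. There are constants $c,C>0$, depending only on $\mu$, with the following properties.*

1. *$\mathbb E^*[p_n]\le Ce^{-cn^{1/3}}$ for all $n$. If $\mu(0)+\mu(1)>0$, then also $\mathbb E^*[p_{2n}]\ge e^{-Cn^{1/3}}$.*
2. *If $\mu(0)=0<\mu(1)$, then almost surely $e^{-C\sqrt n}\le p_{2n}\le e^{-c\sqrt n}$ for all large $n$.*

We do not determine the quenched return exponent for trees with leaves.

### Method and credit

The main new step is Lemma 7. At any given level, the number of subtrees that the walk ever touches has a geometric tail, uniformly in the level. This replaces the exploration in [B], which needs the absence of leaves. We combine it with energy inequalities that are insensitive to large degrees.

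Several ideas come from earlier work.

- From [B] I take degree truncation, exploration along the walk, and the separation of two walks into disjoint subtrees. For $\lambda=1$, the first assertion of Proposition 6 is proved in [B, Section 3.2] by planar duality. Our proof is different and covers all $\lambda<m$.
- Regeneration is used as in [LPP, SZ, B].
- Lemma 3 is the classical regular-subtree argument [PD].
- The passage from annealed to quenched convergence uses the two-walk method of [BS].
- Proving a spectral gap away from rarely visited regions is in the spirit of [V, HMT].

Standard facts on networks can be found in [LP]. Constants $c,C>0$ depend only on $\mu$ and $\lambda$, and may change from line to line.

## 2. Networks and cones

Give an edge $e$ the conductance $w(e)=\lambda^{-h}$, where $h$ is the larger height of its endpoints. Then $X$ is the walk on this network. Its reversible measure is
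$$\pi(x)=\lambda^{-|x|}\bigl(3+\nu(x)/\lambda\bigr)\quad(x\neq\rho),\qquad \pi(\rho)=\nu(\rho)/\lambda .$$
The edges between levels $h-1$ and $h$ have total conductance $Z_h\lambda^{-h}$. If $\lambda\ge m$, this sequence is almost surely bounded, and the Nash-Williams criterion gives recurrence. From now on $\lambda<m$, and we put $\Lambda=\max(1,\lambda)<m$.

Define the *cone network* $\mathcal K$ of $T$ as follows. Delete the seam edges and add a cemetery $\dagger$. In each level $h\geq0$, give the first vertex a left edge to $\dagger$ and the last vertex a right edge to $\dagger$, both of conductance $\lambda^{-h}$. Also give $\rho$ a parent edge to $\dagger$ of conductance $1$. In $\mathcal K$, the first formula for $\pi$ holds at every vertex, including $\rho$.

The *cone walk* is the walk on $\mathcal K$, started at $\rho$ unless stated otherwise, and killed at the hitting time $\zeta$ of $\dagger$. Let $M$ be the supremum of its height. It almost surely leaves every finite set, so $\{\zeta=\infty\}=\{M=\infty\}$ up to a null set.

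The *inner edges* of $T_x$ are its tree edges and the non-seam horizontal edges with both ends in $T_x$. A walk *stays in the cone of $x$* as long as it uses only these edges. Trajectories always record the oriented edges used. We need three elementary facts.

**(C1)** For $x\ne\rho$, the walk on $\mathcal C$ started at $x$ and killed on leaving the cone of $x$ is the cone walk of $T_x$.

**(C2)** The cone walk of $T$ is obtained by killing $X$ at its first seam step, and also with probability $3\lambda/(\nu(\rho)+3\lambda)$ at each step from $\rho$. We always use this coupling, so the cone walk is $(X_n)_{n<\zeta}$.

**(C3)** Let $\sigma_h$ be the hitting time of $\mathbb L_h$ by $X$. It is almost surely finite on $\{Z_h>0\}$. Let $\mathcal F_h$ be generated by the tree up to level $h$ and the walk up to $\sigma_h$. Given $\mathcal F_h$, the trees $T_x$, $x\in\mathbb L_h$, are independent copies of $T$. Indeed, steps before $\sigma_h$ use only offspring numbers at heights below $h$.

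For a finitely supported function $f$, put $f(\dagger)=0$ and
$$\mathcal E(f)=\sum_e w(e)\,\nabla f(e)^2 .$$
The sum runs over the edges of the network under consideration, and $\nabla f(e)$ is the increment of $f$ along $e$.

## 3. Energy inequalities

Fix $K$ such that $m_K=\sum_{i\le K}i\mu(i)>\Lambda$. A descendant $y$ of $x$ is *tame* if every vertex on the path from $x$ to $y$, except possibly $y$, has at most $K$ children.

Given $k\ge1$, put $b=\lceil4\Lambda^k\rceil$. Declare every vertex *$0$-rich*. A vertex is *$(n+1)$-rich* if, exactly $k$ generations above it, it has at least $b$ tame descendants that are $n$-rich. It is *rich* if it is $n$-rich for every $n$. Richness of $x$ depends only on $T_x$.

**Lemma 3.** *For some $k$, we have $s:=\mathbb P(\rho\text{ is rich})>0$.*

*Proof.* The numbers $\widetilde Z_k$ of tame descendants of $\rho$ in generation $k$ form a Galton–Watson process with bounded offspring and mean $m_K$. The martingale $\widetilde Z_k/m_K^k$ is bounded in $L^2$. Hence $\widetilde Z_k/\Lambda^k\to\infty$ with some probability $2a>0$.

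The function $\phi(u)=\mathbb P(\mathrm{Bin}(\widetilde Z_k,u)\ge b)$ is nondecreasing, and $\phi(a)\ge a$ for large $k$. The events $\{\rho\text{ is }n\text{-rich}\}$ decrease and have probabilities $\phi^{\circ n}(1)\ge a$. ∎

Fix this $k$. By local finiteness, every rich vertex $x$ has a set $D(x)$ of exactly $b$ rich tame descendants $k$ generations above it. Fix these sets. They are pairwise disjoint.

Let $R_L$ be the set of vertices having a rich descendant between $0$ and $L$ generations above them. Let $V_\ell$ be the set of vertices from which $R_k\cup\{\dagger\}$ is reached in at most $\ell$ steps to the right, in the network under consideration.

**Lemma 4.** *In both $\mathcal C$ and $\mathcal K$, for every finitely supported $f$ and all integers $L,\ell\ge1$,*
$$\sum_{x\text{ rich}}\lambda^{-|x|}f(x)^2\le C\,\mathcal E(f),\tag{1}$$
$$\sum_{x\in R_L}\lambda^{-|x|}f(x)^2\le C\Lambda^LL^2\,\mathcal E(f),\tag{2}$$
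$$\sum_{x\in V_\ell}\lambda^{-|x|}f(x)^2\le C\ell^2\,\mathcal E(f).\tag{3}$$

*Proof.* If $\gamma$ is a path from $x$ to $y$ of length at most $j$, Cauchy–Schwarz gives
$$f(x)^2\le2f(y)^2+2j\sum_{e\in\gamma}\nabla f(e)^2.\tag{4}$$
For rich $x$, average (4) over $y\in D(x)$. Let $E(x)$ be the set of tree edges in the first $k$ generations of $T_x$. Since $2\lambda^k/b\le1/2$, we obtain
$$\lambda^{-|x|}f(x)^2\le\frac12\sum_{y\in D(x)}\lambda^{-|y|}f(y)^2+2k\Lambda^k\sum_{e\in E(x)}w(e)\nabla f(e)^2 .$$
Sum over rich $x$. The first terms total at most half the left side of (1), and each edge belongs to at most $k$ sets $E(x)$. This proves (1).

For (2), apply (4) along a tree path from each $x\in R_L$ to a rich descendant within $L$ generations. Each endpoint is used at most $L+1$ times, and each edge at most $L$ times. Replacing $\lambda^{-|x|}$ by the weight of the endpoint or edge costs at most a factor $\Lambda^L$. Now apply (1).

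For (3), apply (4) along the rightward path from $x$ to $R_k\cup\{\dagger\}$. All its edges have conductance $\lambda^{-|x|}$. Each vertex of $R_k$ is used at most $\ell+1$ times, and each edge at most $\ell$ times. Apply (2) with $L=k$. ∎

Let $p_t^U(x,y)$ be the transition probability of the walk killed on leaving $U$.

**Lemma 5.** *Work in $\mathcal K$, or in $\mathcal C$ with $T$ infinite. Suppose that $A\ge1$ and $\sum_x\lambda^{-|x|}f(x)^2\le A\,\mathcal E(f)$ for every $f$ with finite support in $U$. Then*
$$p_t^U(x,y)\le\sqrt{\pi(y)/\pi(x)}\;e^{-t/(7A)}.$$

*Proof.* Write $\bar y$ for the parent of $y$. Using (4) on the edge from $\bar y$ to $y$,
$$\|f\|_\pi^2\le3\sum_x\lambda^{-|x|}f(x)^2+\sum_{y\neq\rho}\lambda^{-|y|}f(\bar y)^2
\le5\sum_x\lambda^{-|x|}f(x)^2+2\mathcal E(f)\le7A\,\mathcal E(f).$$
The killed transition operator $P_U$ is self-adjoint on $\ell^2(U,\pi)$, and
$$|\langle f,P_Uf\rangle_\pi|\le\langle|f|,P_U|f|\rangle_\pi=\|f\|_\pi^2-\mathcal E(|f|).$$
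Thus $\|P_U\|\le1-1/(7A)$, which gives the claim. ∎

Call $x$ *$\ell$-bad* if its level has more than $\ell$ vertices and none of the $\ell$ vertices following $x$ cyclically is rich. Let $U_\ell$ be the set of vertices that are not $\ell$-bad. In $\mathcal K$, a rightward path from $x\in U_\ell$ meets a rich vertex or $\dagger$ within $\ell$ steps. So $U_\ell\subseteq V_\ell$, and the cone walk satisfies
$$p_t^{U_\ell}(x,y)\le\sqrt{\pi(y)/\pi(x)}\;e^{-ct/\ell^2}.\tag{5}$$

## 4. The cone walk can survive

Let $E_r$ be the following event: the cone walk reaches level $2r$, and every vertex of $\mathbb L_r$ that it visits before then has at least $r$ vertices of $\mathbb L_r$ on each side.

**Proposition 6.** *We have $\beta:=\mathbb P(\zeta=\infty)>0$ and $\liminf_{r\to\infty}\mathbb P(E_r)>0$.*

*Proof.* Fix a tree whose root is rich, and work in $\mathcal K$. By Lemma 3 and Fatou's lemma, it suffices to show that with positive $P^T$-probability, $\zeta=\infty$ and $E_r$ holds for all large $r$.

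*A horizontal coordinate.* Put $D_0=\{\rho\}$ and $D_{i+1}=\bigcup_{x\in D_i}D(x)$. Define
$$\theta(x)=b^{-i}\,|D_i\cap T_x|\qquad\text{for any $i$ with $ik\ge|x|$}.$$
The mass $\theta(x)$ is the sum of the masses of the children of $x$. Each level has total mass $1$, and $\theta\le b^{-\lfloor h/k\rfloor}$ on $\mathbb L_h$.

Let $a_x$ be the total mass of the vertices to the left of $x$ in its level, and put $I_x=[a_x,a_x+\theta(x)]$. Adjacent vertices of $\mathcal K$ other than $\dagger$ have intersecting intervals. The interval of a vertex adjacent to $\dagger$ contains $0$ or $1$.

Put $A_h=\{y\in\mathbb L_h:\theta(y)>0\}$. Every $y\in A_h$ belongs to $R_k$ and has at most $K$ children. In particular, $\pi(y)\le C\lambda^{-h}$.

*Green function bounds.* Let $G(x,y)$ be the expected number of visits to $y$ starting from $x$. It is finite, because $\dagger$ is accessible, and $g(x,y)=G(x,y)/\pi(y)$ is symmetric. Let $g_N$ be the corresponding function with additional killing at level $N$. Apply (2) to $g_N(z,\cdot)$, whose energy is $g_N(z,z)$, and let $N\to\infty$. This gives, for every $z$,
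$$\sum_{y\in R_k}\lambda^{-|y|}g(z,y)^2\le Cg(z,z).\tag{6}$$
If $z\in A_h$, the term $y=z$ shows that $\lambda^{-h}g(z,z)\le C$. Using (6) again,
$$\sum_{y\in A_h}G(z,y)^2\le C\lambda^{-2h}\sum_{y\in A_h}g(z,y)^2\le C .$$
The strong Markov property at the hitting time of $A_h$ and Cauchy–Schwarz now give, for every starting vertex $x$,
$$\sum_{y\in A_h}\theta(y)G(x,y)\le C\Bigl(\sum_{y\in A_h}\theta(y)^2\Bigr)^{1/2}\le Cb^{-\lfloor h/k\rfloor/2}.$$
Choose $h_0$ so that these bounds sum to less than $1/(4b)$ over $h\ge h_0$. Let $F=\bigcup_{h<h_0}A_h$, a finite set.

*Choice of a starting vertex.* Choose $u\in D_1$ that is neither first nor last in $D_1$. Then $I_u\subseteq[1/b,1-1/b]$. By (6) and symmetry,
$$\sum_{x\text{ rich}}\lambda^{-|x|}\sum_{y\in F}g(x,y)^2<\infty .$$
On the other hand,
$$\sum_{x\in D_i\cap T_u}\lambda^{-|x|}=b^{i-1}\lambda^{-ik}\ge4^i/b\longrightarrow\infty.$$
Hence some $x\in T_u$ satisfies $\sum_{y\in F}\theta(y)G(x,y)<1/(4b)$. For this $x$,
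$$\sum_y\theta(y)G(x,y)<\frac1{2b}.$$

With positive probability, the walk from $x$ therefore visits vertices of total mass less than $1/(2b)$. Their intervals have a connected union containing $I_x\subseteq I_u$. So they all lie in $[1/(2b),1-1/(2b)]$.

Such a walk is never killed. Moreover, each vertex it visits in $\mathbb L_r$ has at least $b^{\lfloor r/k\rfloor}/(2b)$ vertices on each side, which exceeds $r$ for large $r$. Finally, the cone walk from $\rho$ follows the tree path to $x$ with positive probability. ∎

## 5. The walk touches few subtrees at each level

Fix $h\ge1$ and reveal $T$ up to level $h$. Declare the trees $T_x$, $x\in\mathbb L_h$, *closed*. Generate the walk $X$ on $\mathcal C$ from independent uniform variables. At each step, one new variable and the offspring number of the current vertex select a direction: parent, left, right, or a specified child.

As the walk proceeds, we *open* trees, meaning that we reveal them completely. There are two rules.

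- When the walk steps up to $x\in\mathbb L_h$, open $T_x$ if it is closed.
- Suppose the walk is at the last vertex of depth $j\geq0$ in some $T_x$, $x\in\mathbb L_h$, and chooses to step right. Examine the following trees one at a time in cyclic order, opening those that are closed, until one has a vertex of depth $j$. This may be $T_x$ itself after a full turn. The walk moves to the first vertex of depth $j$ in that tree. Left steps are treated symmetrically.

No other step requires new information. Let $N_h$ be the total number of trees ever opened. The construction has the following properties.

**(O1)** Just before an opening, the index of the tree to be opened is determined by what has been revealed. Conditionally on this information, the closed trees are independent copies of $T$, and the unused uniform variables are independent of them and of each other.

**(O2)** Every visited vertex of $\mathbb L_h$ has its tree opened. Consider a piece of trajectory that starts at $x\in\mathbb L_h$ and remains at heights at least $h$. If it reaches $y\in\mathbb L_h$ without a seam step, all trees between $x$ and $y$ are opened. If it makes a seam step, all trees between $x$ and one of the two ends of $\mathbb L_h$ are opened.

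**Lemma 7.** *For all integers $h,i,\ell\ge1$,*
$$\mathbb P(N_h>i)\le e^{-ci},\qquad \mathbb P(X\text{ visits an $\ell$-bad vertex of }\mathbb L_h)\le Ce^{-c\ell}.$$

*Proof.* Just before an opening, we know the depth $j$ at which the walk is trying to enter the new tree. Under the first rule, $j=0$. By (O1), the tree reaches depth $j$ with conditional probability at least $1-q$.

In that case the walk enters it at a vertex $y$ determined by its first $j$ generations. Given these generations, $T_y$ is a copy of $T$. By (C1), the walk then stays in the cone of $y$ forever with probability $\beta$. If it does, no further tree is opened.

Thus each opening is the last with conditional probability at least $(1-q)\beta$. This proves the first bound.

Now suppose $Z_h>\ell$ and $T_x$ is the $i$th tree opened, with $i\le\ell/2$. At that moment at least $\ell/2$ of the $\ell$ trees following $T_x$ are closed. By (O1), the conditional probability that $x$ is $\ell$-bad is at most $(1-s)^{\ell/2}$. The second probability is therefore at most
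$$\mathbb P(N_h>\ell/2)+\tfrac\ell2(1-s)^{\ell/2}.\qquad∎$$

Let $\mathcal G_{h,\ell}$ be the event that, for every $1\le j\le h$, we have $N_j\le\ell$ and $X$ visits no $\ell$-bad vertex of $\mathbb L_j$. Then
$$\mathbb P(\mathcal G_{h,\ell}^c)\le Che^{-c\ell}.\tag{7}$$

## 6. Tail estimates for the cone walk

**Proposition 8.** *For all $h\ge1$,*
$$\mathbb P(\zeta\wedge\sigma_{h+1}>h^2)\le Ce^{-ch^{1/4}},\tag{8}$$
$$\mathbb P(h\le M<\infty)\le Ce^{-ch^{1/4}}.\tag{9}$$

*Proof.* We may assume that $h$ is large. Put $\ell=\lfloor(h/4)^{1/4}\rfloor$, $r=\ell^3$ and $\mathcal G=\mathcal G_{h,\ell}$.

On $\mathcal G\cap\{\zeta\wedge\sigma_{h+1}>h^2\}$, the positions $X_0,\dots,X_{h^2}$ lie in $U_\ell$ and take at most $(h+1)\ell$ values. Since $(h+1)\ell r\le h^2$, some value occurs more than $r$ times. So for some $u\le h^2$ and $t\ge r$, the cone walk stays in $U_\ell$ during $[u,u+t]$ and $X_{u+t}=X_u$. By the Markov property under $P^T$ and (5), this has probability at most
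$$(h^2+1)\sum_{t\ge r}e^{-ct/\ell^2}\le Ch^2\ell^2e^{-c\ell}.$$
Together with (7), this proves (8).

For (9), it suffices to prove the same bound for $\mathbb P(M=h)$ and then sum.

*Long descents are unlikely.* Let $\mathcal D$ be the event that, for some $u\le h^2$ and $t\ge r$:

- the cone walk is alive and in $U_\ell$ throughout $[u,u+t]$;
- $X_u$ and $X_{u+t}$ lie in the same level $j\ge1$, at most $\ell$ positions apart;
- the next step goes to the parent of $X_{u+t}$.

At $y\in\mathbb L_j$, a parent step has probability $\lambda^{-j}/\pi(y)$. For $x,y\in\mathbb L_j$, (5) gives
$$p_t^{U_\ell}(x,y)\frac{\lambda^{-j}}{\pi(y)}\le\frac{\lambda^{-j}}{\sqrt{\pi(x)\pi(y)}}\,e^{-ct/\ell^2}\le e^{-ct/\ell^2}.$$
Summing over $u$, $t$ and at most $2\ell+1$ choices of $y$ yields $\mathbb P(\mathcal D)\le Ch^2\ell^3e^{-c\ell}$.

*The walk gets away from the seam.* For $1\le i\le\ell$, say that block $i$ *succeeds* if $\sigma_{2ri}<\infty$ and the cone walk obtained by (C1) at time $\sigma_{2ri}$ satisfies $E_r$. This event is $\mathcal F_{2r(i+1)}$-measurable. By (C3) and Proposition 6, its conditional probability given $\mathcal F_{2ri}$ is at least $c$ on $\{Z_{2ri}>0\}$. Since $2r(\ell+1)\le h$,
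$$\mathbb P(Z_h>0,\text{ no block succeeds})\le e^{-c\ell}.$$

*Conclusion.* Suppose that $M=h$, that $\zeta\le h^2$, that $\mathcal G$ holds, and that some block $i$ succeeds. We show that $\mathcal D$ occurs.

Put $j=2ri+r$. Let $u$ be the last time in $\mathbb L_j$ before $\sigma_{j+r}$, and note that $\sigma_{j+r}\le\sigma_h<\zeta$. The vertex $X_u$ has at least $r\ge\ell$ vertices on each side. Since $N_j\le\ell$, (O2) shows that after time $u$ the walk cannot make a seam step before it descends below level $j$.

The walk is eventually killed, so it must descend below level $j$. Let the first such step after time $u$ start at time $u+t$. Then $u+t<\zeta$, and $t\ge r$ because the walk first reaches level $j+r$. By (O2), $X_u$ and $X_{u+t}$ are at most $\ell$ positions apart. Since $M=h$ and $\mathcal G$ holds, the walk remains in $U_\ell$ while it is alive. So $\mathcal D$ occurs.

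Finally, $M=h$ implies $\zeta\le\sigma_{h+1}$, so (8) bounds $\mathbb P(M=h,\ \zeta>h^2)$. Adding the four error probabilities gives $\mathbb P(M=h)\le Ce^{-ch^{1/4}}$. ∎

## 7. Proof of Theorem 1

Call $h\ge1$ a *regeneration level* if $\sigma_h<\infty$ and, from that time on, $X$ stays forever in the cone of $X_{\sigma_h}$. The *shifted pair* at $h$ consists of the tree $T_{X_{\sigma_h}}$ and the walk $(X_{\sigma_h+n})_{n\ge0}$, with heights measured from $h$. Let $\mathbb Q$ be the law of $(T,X)$ conditioned on $\zeta=\infty$.

### Separating two walks

Let $X'$ be a second walk on the same map, independent of $X$ given $T$. Primes denote quantities associated with $X'$.

**Proposition 9.** *Under $\mathbb P^*$ there is an almost surely finite common regeneration level $J$ at which the two shifted pairs are independent, each with law $\mathbb Q$. Moreover,*
$$\mathbb P^*(J>h)\le Ce^{-ch^{1/5}}.$$

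*Proof.* Work under $\mathbb P$, and enlarge $\mathcal F_h$ to include $X'$ up to $\sigma'_h$. Property (C3) still holds. Call $h$ *split* if $Z_h>0$ and $X_{\sigma_h}\ne X'_{\sigma'_h}$.

Fix $d\ge2$ with $\mu(d)>0$. Given $\mathcal F_h$, on $\{Z_h>0\}$, level $h+1$ is split with probability at least $\mu(d)^2(d+3\lambda)^{-2}$. Indeed, it suffices that the one or two current vertices have $d$ children and that the walks step to prescribed distinct children.

We proceed in rounds, starting with $a_1=0$. In round $i$, let $j_i$ be the first split level at least $a_i$. If there is none, stop and put $J=\infty$. Otherwise consider the two cone walks started at $X_{\sigma_{j_i}}$ and $X'_{\sigma'_{j_i}}$, with maximal relative heights $M_i$ and $M_i'$. If both heights are infinite, stop and put $J=j_i$. If not, begin the next round at
$$a_{i+1}=j_i+\min(M_i,M'_i)+1.$$

The $a_i$ and $j_i$ are stopping times for $(\mathcal F_h)$, because whether a cone walk dies before reaching a given level is known at that level. Given $\mathcal F_{j_i}$, the two subtrees with their cone walks are independent copies of $T$ with its cone walk. Thus the trial at $j_i$ succeeds with conditional probability $\beta^2$. Given success, the shifted pairs have law $\mathbb Q\otimes\mathbb Q$.

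Round $i$ begins with probability at most $(1-\beta^2)^{i-1}$. The probability that it begins, $S$ holds and $j_i-a_i>t$ is at most $Ce^{-ct}$. By (9), the probability that its trial fails with $a_{i+1}-j_i>t$ is at most $Ce^{-ct^{1/4}}$.

On $S\cap\{J>h\}$, either more than $h^{1/5}$ rounds begin, or one of the first $h^{1/5}$ rounds spans more than $h^{4/5}$ levels. This proves the tail bound. In particular, $\{J<\infty\}=S$ almost surely. Summing over the successful round gives the asserted law. ∎

### Speed

Under $\mathbb Q$, let $\eta_1<\eta_2<\cdots$ be the regeneration levels. Put $\tau_i=\sigma_{\eta_i}$ and $\eta_0=\tau_0=0$. We have $\eta_1\le J$, and $\{\zeta=\infty\}\subseteq S$ almost surely. Hence Proposition 9 and (8) give
$$\mathbb Q(\tau_1>h^2)\le\beta^{-1}\Bigl[\mathbb P(S,\ J>h)+\mathbb P(\zeta\wedge\sigma_{h+1}>h^2)\Bigr]\le Ce^{-ch^{1/5}}.$$
So $\tau_1$ has all moments, as does $\eta_1\le\tau_1$.

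The increments $(\eta_{i+1}-\eta_i,\ \tau_{i+1}-\tau_i)$, $i\geq0$, are i.i.d. under $\mathbb Q$. To see this, let $\mathcal A_h$ be the event that $\sigma_h<\zeta$ and that, for each $1\le j<h$, the walk leaves the cone of $X_{\sigma_j}$ between times $\sigma_j$ and $\sigma_h$. The cone of a vertex contains the cones of its descendants. Therefore
$$\{\zeta=\infty,\ \eta_1=h\}=\mathcal A_h\cap\{h\text{ is a regeneration level}\}.$$
The event $\mathcal A_h$ depends only on $\mathcal F_h$ and the killing decisions before $\sigma_h$. By (C1) and (C3), the shifted pair at $\eta_1$ has law $\mathbb Q$ and is independent of $(\eta_1,\tau_1)$. Iteration proves the claim.

Define
$$v=\frac{E_{\mathbb Q}[\eta_1]}{E_{\mathbb Q}[\tau_1]}\in(0,1],\qquad \Sigma^2=\frac{E_{\mathbb Q}[(\eta_1-v\tau_1)^2]}{E_{\mathbb Q}[\tau_1]}.$$
The value $(\eta_1,\tau_1)=(1,1)$ has positive probability. So does $(2,3)$: the walk steps up, moves to a sibling, steps up again and regenerates. Hence $\Sigma>0$.

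For $\tau_i\le n<\tau_{i+1}$ we have $\eta_i\le|X_n|\le\eta_{i+1}$. The strong law gives $|X_n|/n\to v$ under $\mathbb Q$. By Proposition 9, the same holds under $\mathbb P^*$. This proves part 1.

### The invariance principle

The function $\Psi$ is $2$-Lipschitz. Under $\mathbb Q$, the sequence $\Psi(\tau_i)=\eta_i-v\tau_i$ is a centered random walk with finite variance. Also, almost surely,
$$\tau_i/i\to E_{\mathbb Q}[\tau_1],\qquad \max_{i\le n}(\tau_{i+1}-\tau_i)=o(\sqrt n).$$
Donsker's theorem and a time change show that, under $\mathbb Q$, $W_n$ converges in law to $\Sigma$ times Brownian motion.

For the quenched statement we need a crude bound on hitting times:
$$\mathbb E[\sigma_h;\ Z_h>0]\le e^{Ch}.\tag{10}$$
Every edge is the parent edge or the right edge of one of its endpoints. So the walk uses at most $2\sum_{j=1}^hN_j$ distinct edges up to time $\sigma_h$. By Lemma 7, this number has expectation at most $Ch$.

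Fix $T$ with $Z_h>0$. Every vertex below level $h$ is joined to $\mathbb L_h$ by a tree path of at most $2h$ edges. Its effective resistance to $\mathbb L_h$ is therefore at most $2h\Lambda^h$. This also bounds the normalized Green function $G(\cdot,x)/\pi(x)$ of the walk killed at $\mathbb L_h$. So, from any starting point, the expected number of traversals of an edge $e$ up to the hitting time of $\mathbb L_h$ is at most
$$4h\Lambda^hw(e)\le4he^{h|\log\lambda|}.$$
The strong Markov property at the first traversal of each edge now gives (10).

Take $h=\lfloor\varepsilon\log n\rfloor$ with $\varepsilon$ small. Proposition 9, (10) and Markov's inequality give
$$\mathbb P^*\bigl(\sigma_J+\sigma'_J>n^{1/4}\bigr)\le Ce^{-c(\log n)^{1/5}}.\tag{11}$$
Let $\widetilde W_n$ and $\widetilde W'_n$ be the rescaled processes of the two shifted pairs at $J$. Under $\mathbb P^*$ they are independent, and each has the $\mathbb Q$-law of $W_n$. Moreover, $\|W_n-\widetilde W_n\|_\infty\le4\sigma_J/\sqrt n$, and likewise for $X'$.

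Let $F:C[0,1]\to\mathbb R$ be bounded and Lipschitz, and put $\alpha_n=E_{\mathbb Q}[F(W_n)]$. Since $X$ and $X'$ are independent given $T$,
$$\mathbb E^*\Bigl[\bigl(E^T[F(W_n)]-\alpha_n\bigr)^2\Bigr]=\mathbb E^*\bigl[(F(W_n)-\alpha_n)(F(W'_n)-\alpha_n)\bigr].$$
The right side becomes zero if $W_n,W'_n$ are replaced by $\widetilde W_n,\widetilde W'_n$. By (11), it is thus at most $C_Fe^{-c(\log n)^{1/5}}$.

This bound is summable along $n_i=\lceil e^{\sqrt i}\rceil$. Apply Borel–Cantelli to a countable convergence-determining family of bounded Lipschitz functions. For $\mathbb P^*$-almost every $T$, it follows that $W_{n_i}$ has the required limit under $P^T$.

For $n_{i-1}<n\le n_i$, we have $W_n(t)=\sqrt{n_i/n}\;W_{n_i}(tn/n_i)$. Since $n_{i-1}/n_i\to1$, the full sequence has the same limit. This proves part 2. ∎

## 8. Proof of Theorem 2

In this section $\lambda=\Lambda=1$, and the network is $\mathcal C$.

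**Lemma 10.** *The probability that $T$ is infinite and none of its first $2\ell$ vertices in breadth-first order is rich is at most $Ce^{-c\ell}$.*

*Proof.* Reveal the offspring numbers $\nu_1,\nu_2,\dots$ in breadth-first order, extending them to an infinite i.i.d. sequence if $T$ is finite. On $S$, after $\ell$ steps the queue contains $1+\sum_{i\le\ell}(\nu_i-1)$ vertices. Since $\mathbb E[\nu_1\wedge K]>1$, a Chernoff bound gives $\varepsilon\in(0,1)$ such that this number is at least $\varepsilon\ell$, except with probability $Ce^{-c\ell}$.

The queued vertices come next in breadth-first order. Under $\mathbb P$, given the revealed numbers, their subtrees are independent copies of $T$. The first $\lceil\varepsilon\ell\rceil$ of them all fail to be rich with probability at most $(1-s)^{\varepsilon\ell}$. ∎

### Annealed upper bound

Suppose that one of the first $2\ell$ vertices, say $x_0$, is rich. Then every level of height at least $|x_0|$ meets $R_k$. So all vertices of $U_\ell$ in these levels belong to $V_\ell$, and (3) applies to them.

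There are at most $2\ell$ vertices in lower levels, each within tree distance $4\ell$ of $x_0$. By (4) and (1), each satisfies $f(x)^2\le C\ell\,\mathcal E(f)$.

Thus Lemma 5 applies to $U_\ell$ with $A=C\ell^2$, giving
$$p_n\le e^{-cn/\ell^2}+P^T(\mathcal G_{n,\ell}^c).$$
By (7) and Lemma 10, $\mathbb E^*[p_n]\le e^{-cn/\ell^2}+Cne^{-c\ell}$. Take $\ell=\lceil n^{1/3}\rceil$.

### Quenched upper bound

Assume $\mu(0)=0$, so that $\mathbb P^*=\mathbb P$. Lemma 10 gives
$$\varepsilon_L:=\mathbb P(\rho\notin R_L)\le Ce^{-cL}.$$

Call a level *thin* if it has at most $L$ vertices. The sequence $Z_h$ is nondecreasing, and increases at each step with conditional probability at least $1-\mu(1)>0$. So the expected number of vertices in thin levels is at most $CL^2$. The expected number of these outside $R_L$ is at most $CL^2\varepsilon_L$. By Borel–Cantelli, almost surely all thin levels lie in $R_L$ once $L$ is large.

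Call $x$ *$L$-poor* if its level is not thin and fewer than $L/2$ of the $L$ vertices following it cyclically belong to $R_L$. We claim that, uniformly in $h$,
$$\mathbb P(X\text{ visits an $L$-poor vertex of }\mathbb L_h)\le Ce^{-cL^2}.\tag{12}$$
Fix $i\le L^2$. Stop the exploration of Section 5 at its $i$th opening, of $T_x$ say. Then open whichever of the $L$ following trees are still closed. At most $L^2+L$ trees have been opened, each a copy of $T$ conditionally on the earlier ones. If $x$ is $L$-poor, at least $L/2$ of their roots lie outside $R_L$. A union bound over their positions in the opening order bounds the probability of this by
$$\bigl((L^2+L)\varepsilon_L\bigr)^{\lceil L/2\rceil}\le Ce^{-cL^2}.$$
Sum over $i$ and add $\mathbb P(N_h>L^2)$. This proves (12).

Let $U$ be the set of vertices that are not $L$-poor. For $x\in U$ in a level that is not thin, average (4) over those of its $L$ successors that lie in $R_L$. There are at least $L/2$ of them. Each successor and each horizontal edge is used by at most $L$ vertices $x$. Including the thin levels and using (2), we obtain, almost surely for large $L$,
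$$\sum_{x\in U}f(x)^2\le5\sum_{y\in R_L}f(y)^2+2L^2\mathcal E(f)\le CL^2\mathcal E(f).$$
Take $L=\lceil n^{1/4}\rceil$. By Lemma 5, almost surely for large $n$,
$$p_n\le e^{-c\sqrt n}+P^T(X\text{ visits an $L$-poor vertex of height at most }n).$$
By (12), the last term has expectation at most $Cne^{-c\sqrt n}$. Markov's inequality and Borel–Cantelli give the upper bound in part 2.

### Lower bounds

We use the traps indicated in [B, Section 5]. Let $\kappa(y)$ be the product of the reciprocal degrees along the tree path from $\rho$ to $y$, endpoints included. Suppose that a nonzero $f$, supported in a finite set $A$, satisfies $\mathcal E(f)\le\gamma\|f\|_\pi^2$ with $\gamma<1$. Then
$$p_{2n}\ge|A|^{-1}(1-\gamma)^{2n}\min_{y\in A}\kappa(y)^2.\tag{13}$$
Indeed, $P_A$ has an eigenvalue at least $1-\gamma$. Taking the trace of $P_A^{2n}$ gives a vertex $y\in A$ with $p_{2n}^A(y,y)\ge(1-\gamma)^{2n}/|A|$. Even return probabilities are nonincreasing by the spectral theorem. Hence $p_{2n}\ge p_{2n+2|y|}\ge\kappa(y)^2p_{2n}^A(y,y)$.

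*Annealed bound.* Suppose $\mu(0)+\mu(1)>0$. For some fixed $d\geq1$, with probability at least $e^{-CL}$, the tree survives and $Z_1=\dots=Z_L=d$. If $\mu(1)>0$, take $d=1$. Otherwise take $d\geq2$ with $\mu(d)>0$, and let one vertex in each level have $d$ children and the others none.

On this event, $f(x)=\max(0,\min(|x|,L-|x|))$ satisfies $\mathcal E(f)\le dL$ and $\|f\|_\pi^2\ge cL^3$. Its support has at most $dL$ vertices, on which $\kappa\ge(d+3)^{-L}$. For large $L$, (13) gives
$$\mathbb E^*[p_{2n}]\ge e^{-CL-Cn/L^2}.$$
Take $L=\lceil n^{1/3}\rceil$, and enlarge $C$ to cover small $n$.

*Quenched bound.* Suppose $\mu(0)=0<\mu(1)$. Fix $d\ge2$ with $\mu(d)>0$, and put $j=\lceil\log_d(L+1)\rceil$. Say that $z$ *carries a grid* if all vertices of $T_z$ at depths below $j$ have $d$ children, and all those at depths $j,\dots,j+L$ have one child. This has probability at least $e^{-C_1L^2}$ for some $C_1>0$.

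In that case the cone of $z$ contains a square grid $\{0,\dots,L\}^2$ whose interior vertices have no other neighbours. Define
$$f(u,u')=\min(u,L-u)\min(u',L-u')$$
on this grid, and $f=0$ elsewhere. Then $\mathcal E(f)\le CL^{-2}\|f\|_\pi^2$.

Put $i=\lceil C_1L^2\rceil$ and fix an Ulam–Harris label $x$. Consider the event that $x\in T$ has at least $b^i$ tame descendants $ik$ generations above it, none of which carries a grid. Given the tree up to that level, their subtrees are independent copies of $T$. So the event has probability at most $\exp(-b^ie^{-C_1L^2})$, which is summable in $L$ since $b\ge4$.

There are countably many labels, and by Lemma 10 some vertex $x$ is rich almost surely. A rich vertex has at least $b^i$ such tame descendants for every $i$. Thus, almost surely for all large $L$, one of them carries a grid. On this grid $\kappa\ge\kappa(x)e^{-CL^2}$. By (13),
$$p_{2n}\ge\kappa(x)^2e^{-CL^2-Cn/L^2}.$$
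Taking $L=\lceil n^{1/4}\rceil$ completes the proof. ∎
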